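\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mlem}[thm]{Main Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Julia sets with no computable model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a quadratic polynomial, with a parameter computable in polynomial time, whose action on its Julia set is not topologically conjugate to any computable dynamical system. Such parameters are dense in the boundary of the Mandelbrot set.
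\end{abstract}
\maketitle

\section{Summary of the paper}

Braverman and Yampolsky \cite{BY1} discovered that for some $c$ no algorithm, even with access to $c$, draws the Julia set $J_c$ of $f_c(z)=z^2+c$ to arbitrary precision. They later showed that $c$ may be computable and, assuming a conjecture on the size of Siegel disks, computable in polynomial time \cite{BY2,BY3}.

These results concern the position of $J_c$ in the plane. Dynamical systems, however, are usually studied up to topological conjugacy, and a Julia set which cannot be drawn may still have a simple model. For instance, the non-computable Julia sets of \cite{BY4} are locally connected, and so are explicit quotients of the circle. We prove that non-computability can survive every change of coordinates.

\begin{main}
There is a parameter $c$, computable in polynomial time, such that $f_c:J_c\to J_c$ is not topologically conjugate to any computable map of a computable compact set. More precisely, if this system has a model which is effective relative to an oracle $A$, then $A'$ computes $\emptyset''$. Parameters with these properties are dense in the boundary of the Mandelbrot set.
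\end{main}

Here $A'$ is the halting problem relative to $A$. The conjugacy is an arbitrary homeomorphism, and the model may lie in any dimension, finite or infinite. The model need only be approximable from outside (Definition \ref{model}).

The bound $\emptyset''$ is optimal, since $J_c$ itself is effective relative to $A=\emptyset'$. For our basic example we prove two more statements. The jump cannot be removed: no non-computable set is computed by all the models. Also, if the dynamics is forgotten, $J_c$ is still not quasisymmetrically or bi-H\"older equivalent to a computable set. We do not decide whether it is homeomorphic to one.

The Introduction gives the definitions and reduces the Main Theorem to two results on the outer radius of a Siegel disk. The small divisor estimates are in \S\ref{sec:small}, and the two results are proved in \S\ref{sec:constr} and \S\ref{sec:obstr}. The complementary statements are in \S\ref{sec:concl}.

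\section{Introduction}

\subsection{Computability of sets and of dynamical systems}

A number is \emph{computable in polynomial time} if it can be approximated within $2^{-m}$ in time polynomial in $m$. Such complex numbers form an algebraically closed field, which is closed under $\exp$ and contains $\pi$ (see \cite{Ko}).

Let $Q=[0,1]^{\NN}$ be the Hilbert cube, with $\dist(x,y)=\max_i2^{-i}|x_i-y_i|$. Our ambient spaces are $Q$, closed rational intervals and squares, and their products. A subset is \emph{effectively closed} if its complement is the union of a computable list of open balls with rational centers and radii. A compact subset of $\RR^k$ which is computable in the sense of \cite{BY1} is effectively closed.

We use the following standard consequences of compactness, all of which hold uniformly and relative to any oracle (see \cite{Wei,BCR}). Effectively closed sets are preserved by finite unions, intersections of computable sequences, products, projections, and images and preimages under computable maps. Emptiness of an effectively closed set is semi-decidable, and hence decidable with the halting problem.

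\begin{defn}\label{model}
A \emph{model} of a continuous self-map of a compact space is a topologically conjugate map $F:X\to X$ with $X\subset Q$. It is \emph{$A$-effective} if the graph of $F$ is effectively closed relative to the oracle $A$, and \emph{effective} if this holds with no oracle.
\end{defn}

For an effective model, $X$ is effectively closed, and so are the sets $F^{-n}(E)$ for effectively closed $E$, uniformly in $n$. A computable map of a computable compact subset of $\RR^k$ is an effective model after rescaling. The same holds for a recursively compact subset of any computable metric space with dense sequence $(s_i)$, by the embedding $x\mapsto(\min(1,\dist(x,s_i)))_i$.

Systems with an effective model were introduced, for group actions, by Barbieri, Carrasco-Vargas and Rojas \cite{BCR}. They remark that this class contains virtually all natural examples, and construct artificial ones outside it.

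\begin{lem}\label{component}
Let $E\subset T\times S$ be effectively closed, and let $p\in S$ be a computable point lying in every fiber $E_\beta$, $\beta\in T$. Then the set of $(\beta,x)$ such that $x$ belongs to the connected component of $p$ in $E_\beta$ is effectively closed.
\end{lem}

\begin{proof}
In a compact metric space, components and quasi-components coincide. Thus $x$ is outside the component if and only if $E_\beta\subset U\cup V$ for some finite unions of rational balls $U\ni p$ and $V\ni x$ with disjoint closures. The pairs $(U,V)$ with $p\in U$ and disjoint closures can be enumerated. For each of them, $\{\beta:E_\beta\subset U\cup V\}$ is the complement of the projection of $E\setminus(T\times(U\cup V))$.
\end{proof}

\subsection{Siegel disks of quadratic polynomials}

We refer to \cite{Mil} for the basic theory. Put
$$P_\theta(z)=\la z+z^2,\qquad \la=e^{2\pi i\theta}.$$
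A translation conjugates $P_\theta$ to $f_c$ with $c=\la/2-\la^2/4$. The critical point of $P_\theta$ is $-\la/2$, and its filled Julia set lies in $\{|z|\le2\}$. We write $D_\rho=\{|z|<\rho\}$.

For an irrational $\theta\in(0,1)$ let $[a_1,a_2,\ldots]$ be its continued fraction, with \emph{digits} $a_n$ and convergents $p_n/q_n$. The equation $P_\theta(\phi(z))=\phi(\la z)$ has the formal solution
$$\phi_\theta(z)=\sum_{n\ge1}b_n(\theta)z^n,\qquad b_1=1,\qquad(\la^n-\la)b_n=\sum_{0<i<n}b_ib_{n-i}.$$
Let $r(\theta)$ be its radius of convergence. If $r(\theta)>0$, then $\phi_\theta$ maps $D_{r(\theta)}$ conformally onto the Siegel disk $\Delta_\theta$, and $r(\theta)$ is called the \emph{conformal radius}. Every other bounded Fatou component is then eventually mapped onto $\Delta'_\theta=-\la-\Delta_\theta$, the second preimage of $\Delta_\theta$. Since $|\phi_\theta|\le2$, the Cauchy estimates and Hadamard's formula give
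\begin{equation}\label{inf}
r(\theta)=\inf_n\,\bigl(2/|b_n(\theta)|\bigr)^{1/n}\le2 .
\end{equation}

We need two known results.

\begin{thm}[Douady, Ghys, Herman, \'Swi\c atek; see \cite{Dou,Sw}]\label{bounded}
If the digits of $\theta$ are bounded, then $\partial\Delta_\theta$ is a Jordan curve through the critical point, on which $P_\theta$ is conjugate to an irrational rotation.
\end{thm}

\begin{thm}[\cite{BC}]\label{upper}
There is a constant $C_0$ such that, whenever $r(\theta)>0$,
$$\log r(\theta)\le C_0-\sum_n\frac{\log q_{n+1}}{q_n}.$$
\end{thm}

\subsection*{The outer radius}
For $0\le\rho<r(\theta)$ let $m_\theta(\rho)=\max_{|z|=\rho}|\phi_\theta(z)|$. This function is continuous and strictly increasing. The \emph{outer radius} of the Siegel disk is
$$\tau(\theta)=\sup_{\rho<r(\theta)}m_\theta(\rho)=\max_{z\in\partial\Delta_\theta}|z|.$$

A real number is called $\Sigma_2$ if it is the supremum of a sequence of rationals computable from $\emptyset'$. Equivalently, it is the lower limit of a computable sequence of rationals \cite{ZW}. If $\theta$ is computable, then by \eqref{inf} the oracle $\emptyset'$ computes $r(\theta)$, and hence the numbers $m_\theta(\rho)$. So $\tau(\theta)$ is $\Sigma_2$.

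For such $\theta$, the Julia set is the closure of a computable sequence, formed by the iterated preimages of the repelling fixed point $1-\la$. It is therefore effectively closed relative to $\emptyset'$.

\subsection*{Hedgehogs}
For $\beta\in[0,1]$ and a rational $R\in(0,1/2)$, let $H_R(\beta)$ be the connected component of $0$ in
$$\{z:\ |P_\beta^n(z)|\le R\text{ for all }n\ge0\}.$$
It is compact and forward invariant. These are the Siegel compacta, or hedgehogs, of P\'erez-Marco \cite{PM}.

\begin{lem}\label{hedgehog}
The set $\{(\beta,z):z\in H_R(\beta)\}$ is effectively closed. If $\ga$ is an irrational with bounded digits, then $H_R(\ga)\subset\Delta_\ga$. For every $\beta$, the set $H_R(\beta)$ meets the circle $|z|=R$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{component}. By Theorem \ref{bounded}, every orbit on $\partial\Delta_\ga$ accumulates at a point of modulus $1/2$. Hence $H_R(\ga)$ misses $\partial\Delta_\ga$, which gives the second claim. Moreover $m_\ga(\rho)=R$ for some $\rho<r(\ga)$, and $\phi_\ga(\overline D_\rho)\subset H_R(\ga)$. So the third claim holds for a dense set of $\beta$, and by closedness it holds for all $\beta$.
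\end{proof}

\subsection*{Outline of the construction}
The earlier examples store information in the conformal radius. We store it in the outer radius, which behaves differently.

We approximate $\theta$ by numbers $\ga_s$ with bounded digits. The disk $\Delta_{\ga_s}$ always reaches the critical point, so it contains an invariant subdisk of any prescribed outer radius $t_s<1/2$. We choose $\ga_{s+1}$ so that the conformal radius drops to about that of this subdisk. The conformal radii decrease, but the numbers $t_s$ are free to go up and down, and in the limit $\tau(\theta)=\liminf t_s$. Such a number can encode $\emptyset''$.

The outer radius is not a conjugacy invariant, but it can be recovered from any model. We run an orbit in the plane side by side with an orbit in the model, both within a hedgehog. We ask that the second be far from the copy of $\partial\Delta_\theta$ whenever the first is outside $\overline D_\xi$. If $\xi>\tau(\theta)$, the conjugacy provides such a pair of orbits. If $\xi<\tau(\theta)$, unique ergodicity rules it out. The question does not mention the conjugacy, and one jump suffices to answer it.

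\subsection*{Main analytic results}

\begin{thm}\label{construction}
Let $0<t<R<1/2$, where $t$ is $\Sigma_2$ and $R$ is rational, and let $\kappa\ge1$ be an integer. There is an irrational $\theta$, computable in polynomial time and with all digits at least $\kappa$, such that
\begin{itemize}
\item[(a)] $r(\theta)>0$ and $\tau(\theta)=t$;
\item[(b)] the harmonic measure of $\Delta_\theta$ at $0$ is the only invariant probability measure on $H_R(\theta)\cap J(P_\theta)$.
\end{itemize}
\end{thm}

In particular, the outer radii in $(0,1/2)$ attained by computable $\theta$ are exactly the $\Sigma_2$ numbers. The conformal radii attained by computable $\theta$ are right-computable \cite{BY2}, which is one level lower.

\begin{thm}\label{obstruction}
Let $\theta$ be a computable irrational with $r(\theta)>0$, and suppose that \textup{(b)} holds for a rational $R\in(\tau(\theta),1/2)$. If $P_\theta:J(P_\theta)\to J(P_\theta)$ has an $A$-effective model, then $A'$ computes $\tau(\theta)$.
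\end{thm}

\begin{proof}[Proof of the Main Theorem, assuming Theorems \ref{construction} and \ref{obstruction}]
Set
$$t=\frac18+\sum_{n\in\emptyset''}4^{-n-2}<\frac14 .$$
Since $\emptyset''$ is enumerable in $\emptyset'$, the number $t$ is $\Sigma_2$. It computes $\emptyset''$. Let $\theta_*$ be given by Theorem \ref{construction} with $R=1/4$, and let $c_*$ be the corresponding parameter. Any $\kappa$ works here; with \S\ref{sec:concl} in mind, we take the one from Theorem \ref{hightype}.

By Theorem \ref{obstruction}, an $A$-effective model of $f_{c_*}|J_{c_*}$ exists only if $A'$ computes $\emptyset''$. As $\emptyset'$ does not compute $\emptyset''$, there is no effective model.

We turn to density. Every neighborhood of a boundary point of the Mandelbrot set contains a parameter $c$ for which some iterate $f_c^p$ has a quadratic-like restriction $U\to V$ hybrid equivalent to $f_{c_*}$ \cite{DH,McM}. Then $f_c^p$ has a fixed point with multiplier $\la=e^{2\pi i\theta_*}$, so $c$ is on the boundary of the Mandelbrot set. Also, $c$ is a root of the resultant in $z$ of $f_c^p(z)-z$ and $(f_c^p)'(z)-\la$. This is a polynomial in $c$ over $\ZZ[\la]$ which does not vanish at $c=0$. Hence $c$ is computable in polynomial time.

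The Julia set of the restriction is the compact set
$$J^\circ=\{z\in J_c:\ f_c^{pn}(z)\in U\text{ for all }n\ge0\}.$$
Let $h$ conjugate $f_c|J_c$ to an $A$-effective model $(X,F)$. Removing finitely many rational balls from $X$, we obtain a set $E$ with $h(J^\circ)\subset E\subset h(J_c\cap U)$. Then $h(J^\circ)=\bigcap_nF^{-pn}(E)$. So $F^p|h(J^\circ)$ is an $A$-effective model of $f_{c_*}|J_{c_*}$, and $A'$ computes $\emptyset''$.
\end{proof}

\subsection*{A note on the connection with earlier work}
Lowering the conformal radius in controlled steps, by inserting large digits, is the method of \cite{BY1,BY2} and of Avila, Buff and Ch\'eritat \cite{ABC}. Lemma \ref{newton} is a form of the classical Newton scheme for small divisors, and Lemma \ref{step} is an effective version of a semicontinuity property going back to Risler \cite{Ris}. For large digits, unique ergodicity on the postcritical set was proved by Avila and Cheraghi \cite{AC}; here (b) comes directly from the construction. Lemma \ref{enumerate} adapts an idea of Miller \cite{Mi} on embedded spheres. The category argument for Proposition \ref{avoid} follows the one used by Richter \cite{Ri} for countable structures.

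\section{Making Small Changes to the Conformal Radius}\label{sec:small}

We first bound $r(\theta)$ from below in terms of finitely many coefficients of $\phi=\phi_\theta$. For a formal series $g=\sum g_nz^n$ write $[g]_N=\sum_{n<N}g_nz^n$ and $\|g\|_\rho=\sum|g_n|\rho^n$. This norm is submultiplicative. Set
$$M_N(\theta,\rho)=\max\bigl(\|[\phi']_N\|_\rho,\ \|[1/\phi']_N\|_\rho\bigr)\ge1,\qquad
\Omega(m)=\max_{1\le k\le m}\frac1{|\la^k-1|}\ge\frac12 .$$
Note that $M_N(\theta,\rho)$ involves only $b_1,\ldots,b_N$.

\begin{lem}\label{newton}
Let $\theta$ be irrational, $0<\rho\le2$, $N\ge1$ and $M\ge M_N(\theta,\rho)$. With $N_k=2^kN$,
$$\log r(\theta)\ge\log\rho-\sum_{k\ge0}\frac{\log\bigl(10N_k(M+k)^6\,\Omega(2N_k)\bigr)}{N_k}.$$
\end{lem}

\begin{proof}
Write $\phi=\psi+v$ with $\psi=\sum_{n\le N}b_nz^n$. Put $u=v/\phi'$ and $E=P_\theta\circ\psi-\psi(\la z)$. Using $P_\theta(\phi)=\phi(\la z)$ and $P_\theta'(\phi)\phi'=\la\phi'(\la z)$, we get
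$$E=v(\la z)-P_\theta'(\phi)v+v^2=\phi'(\la z)\bigl(u(\la z)-\la u(z)\bigr)+v^2 .$$
The series $u$, $v$ and $E$ are all $O(z^{N+1})$. Thus $E$ is the part of $\psi^2$ of degree greater than $N$, and $\|E\|_\rho\le\|\psi\|_\rho^2\le\rho^2M^2$. Let $w=[1/\phi']_N$. Modulo $z^{2N+1}$,
$$u(\la z)-\la u(z)\equiv E(z)\,w(\la z),\qquad v\equiv[\phi']_N\,u .$$
The coefficient of $z^n$ in $u(\la z)-\la u(z)$ is $(\la^n-\la)u_n$. With $\Omega=\Omega(2N)$, it follows that $\|[v]_{2N+1}\|_\rho\le\Omega\rho^2M^4$. Therefore
$$\|[\phi']_{2N}\|_\rho\le M+2N\Omega\rho M^4\le6N\Omega M^4 .$$
Since $(1-w\phi')^2=O(z^{2N})$, we have $1/\phi'\equiv2w-w^2\phi'$ modulo $z^{2N}$. Hence
$$M_{2N}(\theta,\rho)\le2M+6N\Omega M^6\le10N\Omega M^6=:e^{\delta N}.$$
Replacing $\rho$ by $\rho e^{-\delta}$ multiplies the terms of degree at least $N$ by at most $e^{-\delta N}$, and does not increase the others. So
$$M_{2N}(\theta,\rho e^{-\delta})\le M+1 .$$

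Now iterate this step. We may assume that the right-hand side in the lemma is finite; call it $\log\rho_\infty$. Then $M_{N_k}(\theta,\rho_\infty)\le M+k$ for all $k$. Thus $|b_n|\rho_\infty^{n-1}=O(\log n)$, and $r(\theta)\ge\rho_\infty$.
\end{proof}

Fix $\kappa\ge1$. Call an irrational \emph{$\kappa$-noble} if all its digits are at least $\kappa$, and all but finitely many equal $\kappa$. Such a number is given to an algorithm as a finite word. For a $\kappa$-noble $\ga$ and positive integers $n$ and $d$, let $\ga^{n,d}$ be obtained from $\ga$ by changing $a_{n+1}$ to
$$\kappa\,2^{\lceil q_n/d\rceil}.$$
We call this a \emph{replacement at position $n$}.

\begin{lem}\label{step}
For $\kappa$-noble $\ga$, the number $r(\ga)$ is positive and computable, uniformly in $\ga$. Given $\ga$ and $d$, one can compute $n_0$ such that
$$r(\ga^{n,d})>e^{-4/d}\,r(\ga)\quad\text{for all }n\ge n_0 .$$
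\end{lem}

\begin{proof}
For any irrational $\theta$ and $1\le k<q_{j+1}$, the distance from $k\theta$ to $\ZZ$ exceeds $1/(2q_{j+1})$. Hence
\begin{equation}\label{divisor}
\Omega(m)\le q_{j+1}/2\le a_{j+1}m\quad\text{if }q_j\le m<q_{j+1}.
\end{equation}
Let $\bar a$ be the largest digit of $\ga$. Since $M+k\le2^kM$,
$$\sum_{k\ge0}\frac{\log\bigl(10N_k(M+k)^6\cdot4\bar aN_k\bigr)}{N_k}\le\ve(N,M):=\frac2N\log\bigl(2^{14}\bar aN^2M^6\bigr).$$
We can enumerate the triples $(\rho,N,M)$, with $\rho$ and $M$ rational, such that $0<\rho\le2$ and $M>M_N(\ga,\rho)$. By Lemma \ref{newton} and \eqref{divisor}, each gives
$$\log r(\ga)\ge\log\rho-\ve(N,M).$$
In particular $r(\ga)>0$. The functions $\phi_\ga'$ and $1/\phi_\ga'$ are holomorphic in $D_{r(\ga)}$, so $M_N(\ga,\rho)$ is bounded in $N$ for each $\rho<r(\ga)$. The supremum of our lower bounds is therefore $\log r(\ga)$. Together with \eqref{inf}, this computes $r(\ga)$.

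Now find a triple with $\log\rho-\ve(N,M)>\log r(\ga)-1/d$. The function $\beta\mapsto M_N(\beta,\rho)$ is computable away from the fractions with denominator less than $N$. So we can find $n_0$ such that $M_N(\beta,\rho)<M$ for every $\beta$ sharing its first $n_0$ digits with $\ga$.

Let $\beta=\ga^{n,d}$ with $n\ge n_0$. By \eqref{divisor}, its small divisors satisfy $\Omega(2N_k)\le4\bar aN_k$ if $2N_k<q_n$, and $\Omega(2N_k)\le4\bar aN_k2^{q_n/d}$ otherwise. The extra factor contributes
$$\frac{q_n\log2}{d}\sum_{2N_k\ge q_n}\frac1{N_k}\le\frac{4\log2}{d}<\frac3d$$
to the sum in Lemma \ref{newton}. Hence $\log r(\beta)>\log r(\ga)-4/d$.
\end{proof}

\begin{lem}\label{descent}
Given a $\kappa$-noble $\ga$ and rationals $0<\sigma<\sigma'<r(\ga)$, an algorithm makes finitely many replacements and arrives at a $\kappa$-noble number with conformal radius in $(\sigma,\sigma')$. The position of each replacement may be chosen arbitrarily above a bound computed by the algorithm.
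\end{lem}

\begin{proof}
Let $\sigma''=(\sigma+\sigma')/2$, and choose $d$ with $e^{-4/d}\sigma''>\sigma$. Compute the radius $r$ of the current number until either $r<\sigma'$ or $r>\sigma''$ is confirmed. In the first case stop. In the second, make a replacement with parameter $d$, beyond the previous replacements and beyond the $n_0$ of Lemma \ref{step}, and repeat.

The inequality $r>\sigma$ is preserved throughout. After $j$ replacements, $j$ terms of the series in Theorem \ref{upper} are at least $(\log2)/d$. So the second case occurs only finitely many times.
\end{proof}

\section{Proof of Theorem \ref{construction}}\label{sec:constr}

Write $t=\liminf t_s$ for a computable sequence of rationals. Truncating it, we may assume that $t_s\in(0,1/2)$. For the numbers $\ga_s$ below we abbreviate $\phi_s=\phi_{\ga_s}$, $m_s=m_{\ga_s}$ and $r_s=r(\ga_s)$.

\begin{mlem}\label{mainlemma}
There are $\kappa$-noble numbers $\ga_s$, rationals $\rho_s>0$, and positive integers $n_s$ and $\ell_1<\ell_2<\cdots$, such that $\ga_{s+1}$ shares its first $\ell_s$ digits with $\ga_s$, and the following holds. Let $I_s$ be the closure of the set of irrationals beginning with these $\ell_s$ digits. Then:
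\begin{enumerate}
\item $\rho_s<r_{s+1}<r_s$, and $t_s-2^{-s}<m_s(\rho_s)<m_s(r_{s+1})<t_s$;
\item $|\phi_{s+1}-\phi_s|<2^{-s}$ on $\overline D_{\rho_s}$;
\item $r(\beta)<r_s+2^{-s}$ for every irrational $\beta\in I_s$;
\item for all $\beta\in I_s$, $z\in H_R(\beta)$ and $1\le k\le s$,
$$\Bigl|\frac1{n_s}\sum_{j=0}^{n_s-1}\bigl(P_\beta^j(z)\bigr)^k\Bigr|<2^{-s};$$
\item $\theta=\lim\ga_s$ is computable in polynomial time.
\end{enumerate}
\end{mlem}

\begin{proof}
Start with $\ga_1=[\kappa,\kappa,\ldots]$, and suppose that $\ga_s$ has been found.

\smallskip\noindent\emph{The induction step.}
By Theorem \ref{bounded}, $\tau(\ga_s)\ge1/2>t_s$. By Lemma \ref{step} and the Cauchy estimates, $r_s$ and $m_s$ are computable. So we can find rationals $0<\rho_s<\sigma<\sigma'<r_s$ with
$$t_s-2^{-s}<m_s(\rho_s)<m_s(\sigma')<t_s .$$
As $\ell_s$ grows, the rational interval $I_s$ shrinks to $\ga_s$. We impose three conditions on it.

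First, choose $L$ with $\sum_{n>L}4(\rho_s/\sigma)^n<2^{-s-1}$, and require that
$$\sum_{n\le L}|b_n(\beta)-b_n(\ga_s)|\,\rho_s^n<2^{-s-1}\quad\text{for }\beta\in I_s .$$
By \eqref{inf}, this gives (2) provided that $r_{s+1}>\sigma$.

Second, find $n$ with $|b_n(\ga_s)|(r_s+2^{-s})^n>2$, and require the same inequality for $b_n(\beta)$, $\beta\in I_s$. By \eqref{inf}, such an $n$ exists, and (3) follows.

Third, we require (4). By Lemma \ref{hedgehog}, $H_R(\ga_s)\subset\phi_s(\overline D_\rho)$ for some $\rho<r_s$. Write $\phi_s(w)^k=\sum_{l\ge1}c_lw^l$. For $\beta=\ga_s$ and $z=\phi_s(w)$, the average in (4) is
$$\sum_{l\ge1}c_lw^l\cdot\frac1{n_s}\sum_{j=0}^{n_s-1}e^{2\pi i\,jl\ga_s}.$$
By dominated convergence it tends to $0$ as $n_s\to\infty$, uniformly for $|w|\le\rho$. So for some $n_s$ the inequalities (4) hold at $\beta=\ga_s$. By Lemma \ref{hedgehog}, the set of $\beta$ at which they fail is effectively closed. It misses $I_s$ for large $\ell_s$, and this can be verified.

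Thus a search finds $n_s$ and $\ell_s$ satisfying all three conditions. We obtain $\ga_{s+1}$ from Lemma \ref{descent}, using only positions above $\ell_s$. Then $\sigma<r_{s+1}<\sigma'$, so (1)--(4) hold.

\smallskip\noindent\emph{The running time.}
The positions of the replacements are still at our disposal. Regard the construction as a Turing machine which from time to time writes down an integer $d$, requests a replacement, and is told its position. Before each request, let it count up to the required lower bound for the position. Answer a request made at the $n$-th step with the position $n$. Then $a_{n+1}=\kappa$ unless a request is made at step $n$.

To approximate $\theta$ within $2^{-m}$, simulate the machine and compute the convergents $p_n/q_n$ alongside. Stop at the first $n$ for which either $q_n>2^m$, or step $n$ is a request with $\lceil q_n/d\rceil>m$. In both cases $q_{n+1}>2^m$, so $|\theta-p_n/q_n|<2^{-m}$. Since $q_n\ge2^{(n-1)/2}$, we simulate at most $2m+2$ steps, and all the integers involved have $O(m)$ bits. This proves (5).
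\end{proof}

\subsection*{Passing to the limit}
Each digit of $\ga_s$ is eventually constant in $s$. So $\theta$ is irrational, its digits are at least $\kappa$, it lies in every $I_s$, and $b_n(\ga_s)\to b_n(\theta)$ for every $n$.

\begin{lem}
We have $r(\theta)>0$ and $\tau(\theta)=t$.
\end{lem}

\begin{proof}
Let $0<\eta<t/3$. Choose $s_0$ such that $\sum_{s\ge s_0}2^{-s}<\eta$ and $t_s-2^{-s}>t-\eta$ for $s\ge s_0$. Take $\rho<\rho_{s_0}$ with $m_{s_0}(\rho)=t-2\eta$.

We claim that $\rho<\rho_s$ for all $s\ge s_0$. If this holds for the indices $s_0,\ldots,s-1$, then $\rho<r_s$, and (1) and (2) give
$$m_s(\rho)<t-\eta<m_s(\rho_s).$$
So it holds for $s$ as well. By (2), the maps $\phi_s$ now converge uniformly on $\overline D_\rho$, and the limit has Taylor series $\phi_\theta$. Hence $r(\theta)\ge\rho>0$ and $\tau(\theta)\ge t-3\eta$.

On the other hand, (3) gives $r(\theta)\le\inf r_s$. The maps $\phi_s$ are bounded by $2$ on $D_{r(\theta)}$, so they converge to $\phi_\theta$ locally uniformly there. For any $\rho<r(\theta)$, condition (1) yields $m_\theta(\rho)=\lim m_s(\rho)\le\liminf t_s=t$.
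\end{proof}

\subsection*{Finalizing the argument}
It remains to prove (b). The set $H_R(\theta)\cap J(P_\theta)$ is compact, forward invariant, and contains $\partial\Delta_\theta$. So it carries invariant probability measures; let $\nu$ be one. Integrating (4), we find that $\int z^k\,d\nu=0$ for all $k\ge1$. The harmonic measure $\mu$ of $\Delta_\theta$ at $0$ has the same moments.

The Walsh--Lebesgue theorem \cite[Ch.~II]{Gam} states that if $K\subset\CC$ is compact with connected complement, then real parts of polynomials are dense among the real continuous functions on $\partial K$. Applying it to the filled Julia set, we get $\nu=\mu$. \qed

\section{Proof of Theorem \ref{obstruction}}\label{sec:obstr}

We drop $\theta$ from the notation, and write $J=J(P)$ and $C=\partial\Delta$. The first step is to locate $C$ in an arbitrary copy of $J$. This uses no dynamics on the copy.

\begin{lem}\label{enumerate}
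Let $h$ be a homeomorphism of $J$ onto a set $X\subset Q$ which is effectively closed relative to $A$. Then $h(C)$ contains a dense sequence computable from $A$.
\end{lem}

\begin{proof}
A compact set $S\subset J$ separates $0$ from $\infty$ if and only if $S\supset C$. Indeed, a small disk around a point of $C\setminus S$ would join $\Delta$ to the basin of infinity. By Eilenberg's criterion \cite{Eil}, a compact set $S\subset\CC\setminus\{0\}$ separates $0$ from $\infty$ if and only if $z$ has no continuous logarithm on $S$.

Polynomials over $\QQ[i]$ in finitely many coordinates are dense among the continuous functions on $X$. Fix such a polynomial $g$ with
\begin{equation}\label{g}
|h^{-1}-g|<|g|/2\quad\text{on }X .
\end{equation}
Then $h^{-1}/g$ has a continuous logarithm. So for compact $S\subset X$,
\begin{equation}\label{log}
S\supset h(C)\iff g\text{ has no continuous logarithm on }S .
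\end{equation}
It follows that a rational ball $B$ meets $h(C)$ if and only if $|ge^{-u}-1|<1$ on $X\setminus B$ for some polynomial $u$ of the same kind. This condition is semi-decidable relative to $A$, so $A$ enumerates the balls meeting $h(C)$. Inside each of them we can find a sequence of such balls, each containing the closure of the next, with radii tending to $0$. The limit points form the required sequence.
\end{proof}

Now let $h$ conjugate $P|J$ to an $A$-effective model $(X,F)$. In the rest of this section, ``effectively closed'' is understood relative to $A$. Fix a rational $R_1\in(\tau,R)$, and set
$$\Lambda=H_R\cap J,\qquad\Lambda_1=H_{R_1}\setminus\Delta .$$

\begin{lem}\label{Z}
We have $\Lambda_1\subset\Lambda$, and there is an effectively closed set $Z$ with $h(\Lambda_1)\subset Z\subset h(\Lambda)$.
\end{lem}

\begin{proof}
As $\tau<1/2$, the component $\Delta'=-\la-\Delta$ misses $\overline D_{1/2}$. So $H_{R_1}$ meets no Fatou component other than $\Delta$. Thus $\Lambda_1=H_{R_1}\cap J$, which is forward invariant and contained in $\Lambda$.

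The set $\Lambda_1$ is also connected. Indeed, it contains the connected set $C$. If it split into two disjoint nonempty closed sets, then adding $\Delta$ to the one containing $C$ would split $H_{R_1}$.

Remove finitely many rational balls from $X$ to get a set $E$ with
$$h(J\cap\overline D_{R_1})\subset E\subset h(J\cap D_R).$$
The set $\bigcap_{n\ge0}F^{-n}(E)$ is effectively closed and contains $h(\Lambda_1)$. Let $Z$ be its component containing $h(\Lambda_1)$. By Lemma \ref{enumerate}, $Z$ contains an $A$-computable point, so by Lemma \ref{component} it is effectively closed. Finally, $h^{-1}(Z)\cup\Delta$ is connected, contains $0$, and consists of points whose orbits stay in $D_R$. Hence $h^{-1}(Z)\subset\Lambda$.
\end{proof}

By Lemma \ref{hedgehog}, the set $Y=H_{R_1}\cap\{|z|=R_1\}$ is nonempty and effectively closed. It lies in $\Lambda_1$. For positive rationals $\xi$ and $\ve$, let $T(\xi,\ve)$ be the set of pairs $(x,y)\in Z\times Y$ such that, for every $n\ge0$,
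\begin{equation}\label{test}
|P^n(y)|\le\xi\quad\text{or}\quad\dist\bigl(F^n(x),h(C)\bigr)\ge\ve .
\end{equation}
By Lemma \ref{enumerate}, these sets are effectively closed, uniformly in $\xi$ and $\ve$.

\smallskip\noindent\textbf{Case 1: $\xi>\tau$.}
The compact sets $h(J\setminus D_\xi)$ and $h(C)$ are disjoint. So for small $\ve$, the set $T(\xi,\ve)$ contains $(h(y),y)$ for every $y\in Y$, and is nonempty.

\smallskip\noindent\textbf{Case 2: $\xi<\tau$.}
By (b), every orbit in $\Lambda$ is equidistributed with respect to the harmonic measure $\mu$. The support of $\mu$ is $C$, because every boundary point of a bounded simply connected domain is regular for the Dirichlet problem.

Let $(x,y)\in Z\times Y$ and $\ve>0$. The open set $\{|z|>\xi\}$ has positive measure, so the first inequality in \eqref{test} fails for a set of $n$ of positive lower density. The closed set $\{z\in J:\dist(h(z),h(C))\ge\ve\}$ has measure zero, and $h^{-1}(x)\in\Lambda$. So the second inequality holds only for a set of $n$ of density zero. Hence $T(\xi,\ve)$ is empty for every $\ve$.

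\smallskip
We have shown that
$$\tau=\inf\{\xi:\ T(\xi,\ve)\ne\emptyset\text{ for some }\ve\}.$$
The oracle $A'$ decides which of the sets $T(\xi,\ve)$ are empty, so it approximates $\tau$ from above. It also approximates $\tau$ from below, since $\tau$ is $\Sigma_2$. Therefore $A'$ computes $\tau$. \qed

\section{Concluding remarks}\label{sec:concl}

In this section $\theta=\theta_*$, and we keep the notation $P$, $J$, $\Delta$, $C$ and $\tau$.

\subsection*{Forgetting the dynamics}
Call $\omega:\NN\to\NN$ a \emph{modulus} for a map if points at distance less than $2^{-\omega(k)}$ have images at distance at most $2^{-k}$.

\begin{thm}\label{metric}
Let $h$ be a homeomorphism of $J$ onto an effectively closed set $X\subset Q$, and let $\omega$ be a modulus for both $h$ and $h^{-1}$. Then $\omega$ and $\emptyset'$ together compute $\emptyset''$. In particular, $J$ is not bi-H\"older or quasisymmetrically equivalent to a computable compact subset of any $\RR^k$.
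\end{thm}

\begin{proof}
Let $(w_i)$ be a computable dense sequence in $h(C)$, and let $g$ be as in \eqref{g}. Consider the set $\mathcal S$ of sequences $(z_i)\in J^\NN$ such that $|z_i-g(w_i)|\le|g(w_i)|/2$, and both correspondences $w_i\mapsto z_i$ and $z_i\mapsto w_i$ have modulus $\omega$. It is effectively closed relative to $(\omega,\emptyset')$, and it contains $(h^{-1}(w_i))$.

Each member of $\mathcal S$ extends to an embedding $u:h(C)\to J$ for which $u/g$ has a continuous logarithm. For compact $S\subset h(C)$, we have $u(S)\supset C$ if and only if $u$ has no continuous logarithm on $S$. By \eqref{log}, this happens if and only if $S=h(C)$. Taking first $S=h(C)$ and then $S=u^{-1}(C)$, we see that the image of $u$ is exactly $C$.

Given $k$, use the oracles to find $n$ such that every $w_j$ is at distance at most $2^{-\omega(k)-1}$ from $\{w_1,\ldots,w_n\}$. The values of $\max_{i\le n}|z_i|$ on $\mathcal S$ then form a nonempty subset of $[\tau-2^{-k},\tau]$, effectively closed relative to the oracles. By a search we find an open rational interval of length $2^{1-k}$ containing it. This computes $\tau$, and hence $\emptyset''$.

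Finally, a bi-H\"older map has a computable modulus in both directions, and quasisymmetric homeomorphisms of continua are bi-H\"older \cite[Ch.~11]{Hei}.
\end{proof}

\subsection*{The jump cannot be removed}
One might hope to strengthen the Main Theorem by showing that every model solves the halting problem. For $c_*$ this is false. The proof uses the following result.

\begin{thm}[\cite{Che}; see also \cite{SY,DL}]\label{hightype}
There is $\kappa$ such that, if $r(\theta)>0$ and all digits of $\theta$ are at least $\kappa$, then $\Delta_\theta$ is a Jordan domain and $P_\theta$ is injective on the closure of the critical orbit.
\end{thm}

\begin{prop}\label{avoid}
For every non-computable set $S\subset\NN$, the system $P|J$ has an $A$-effective model for some oracle $A$ which does not compute $S$.
\end{prop}

\begin{proof}
The closure of the critical orbit lies in $J$ and contains $C$. The set $\partial\Delta'$ is disjoint from $C$ and has the same image. So by injectivity the closure of the critical orbit misses $\overline{\Delta'}$, and all inverse branches of the iterates of $P$ are univalent on a fixed neighborhood of this closed Jordan disk. Hence all bounded Fatou components are Jordan domains. Their areas tend to $0$, and by the Koebe distortion theorem so do their diameters.

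For a rational $\rho\in(0,r(\theta))$, let $L$ be the set of points whose orbits stay in $\overline D_2\setminus\phi_\theta(D_\rho)$. It is forward invariant and contains $J$. It is effectively closed, because $\phi_\theta$ is computable on a neighborhood of $\overline D_\rho$. Pull back the radii of $\Delta$ to all bounded Fatou components, and push the points of $L$ outward along them. This defines a retraction $\pi:L\to J$ which commutes with $P$. By the previous paragraph, $\pi$ is continuous, and $\max_L|\pi(z)-z|\to0$ as $\rho\to r(\theta)$.

Replacing $S$ by its complement if necessary, assume that $S$ is not enumerable. For a continuous map $e:J\to Q$, let $\mathcal N(e)$ be the set of closed rational balls in $Q\times Q$ which miss
$$\Gamma(e)=\{(e(z),e(P(z))):z\in J\}.$$
If $e$ is an embedding and $A$ enumerates $\mathcal N(e)$, then $\Gamma(e)$ is the graph of an $A$-effective model. By Selman's theorem \cite{Sel}, if every oracle which enumerates $\mathcal N(e)$ also enumerates $S$, then there is an enumerable set $\Psi$ of pairs $(n,\mathcal B)$, with $\mathcal B$ a finite set of balls, such that
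\begin{equation}\label{selman}
S=\{n:\ (n,\mathcal B)\in\Psi\text{ for some }\mathcal B\subset\mathcal N(e)\}.
\end{equation}
Embeddings form a dense $G_\delta$ in the space of continuous maps $J\to Q$. By Baire's theorem, it suffices to show that for each $\Psi$ the maps satisfying \eqref{selman} are nowhere dense.

Fix a computable sequence $(e_j)$ dense in the space of continuous maps $\overline D_2\to Q$. Suppose that the maps satisfying \eqref{selman} are dense in a ball, which we may take to have center $e_0|J$ and rational radius $\delta$. Choose $\rho$ so that $\dist(e_0\circ\pi,e_0)<\delta/2$ on $L$. We claim that $n\in S$ if and only if there are $j$ and $(n,\mathcal B)\in\Psi$ such that, for all $z\in L$,
\begin{equation}\label{witness}
\dist(e_j(z),e_0(z))<\delta\quad\text{and}\quad(e_j(z),e_j(P(z)))\notin\textstyle\bigcup\mathcal B .
\end{equation}

If \eqref{witness} holds, then $\mathcal B\subset\mathcal N(e)$ for all $e$ near $e_j|J$. One of these maps satisfies \eqref{selman}, so $n\in S$. Conversely, let $n\in S$. Take $e$ satisfying \eqref{selman} within $\delta/2$ of $e_0|J$, and take $(n,\mathcal B)\in\Psi$ with $\mathcal B\subset\mathcal N(e)$. Then \eqref{witness} holds with $e\circ\pi$ in place of $e_j$, and hence for any $e_j$ close enough to $e\circ\pi$ on $L$.

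Condition \eqref{witness} is semi-decidable. So $S$ is enumerable, a contradiction.
\end{proof}

\subsection*{Open questions}
We do not know whether some quadratic Julia set with a computable parameter fails to be homeomorphic to any computable compact set. Theorem \ref{metric} shows only that, for $c_*$, such a homeomorphism and its inverse cannot both have a modulus computable from the halting problem. We also do not know whether $f_{c_*}|J_{c_*}$ has an $A$-effective model for every oracle $A$ whose jump computes $\emptyset''$.

\end{document}
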